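# Noncommutative Entropic Inflation: Perturbations from Horizon Thermodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** An entropy-area relation fixes a modified Friedmann equation, but the perturbations of entropic cosmologies are usually borrowed from general relativity or from an added model of gravity. We show that in the scalar sector no such input is needed. The energy balance and the Clausius relation, imposed on the apparent horizon of every comoving observer, determine the linear scalar equations uniquely. This holds for any entropy and any conserved matter, under a sharp condition that inflation guarantees for all observable modes. For the exact noncommutative entropy and a Gaussian smeared source we then obtain the slow-roll spectrum in closed form, with $n_s=1-1/(Ht)$.

## 1 Introduction

Verlinde [1] has argued that gravity is an entropic force, continuing the line of thought in which Jacobson [2] obtained the Einstein equations from the Clausius relation. In this picture a change of the entropy-area relation $S(A)$ changes the dynamics. Nicolini [3] computed the change suggested by noncommutative geometry. Nozari and Akhshabi [4] combined its large-distance expansion with Rinaldi's Gaussian energy density [5] to build a model of inflation. They evolved the perturbations with the unmodified Einstein equations and reported a nearly scale invariant spectrum from a numerical analysis.

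Friedmann equations are now known for arbitrary $S(A)$ [6,7,8]. They follow from two laws on the apparent horizon, the energy balance

$$dE=\delta Q+W\,dV \tag{1}$$

and the Clausius relation

$$\delta Q=T\,dS . \tag{2}$$

A Friedmann equation, however, does not determine the perturbations [9]. For this reason Liravi, Sheykhi and Luciano [10] recently adopted the slow-roll formulae of general relativity as a prescription, and left a consistent perturbation theory as an open problem. Other authors add structure, such as an $f(Q)$ model [11], Birkhoff's theorem for spheres of every radius [12], or field equations for one particular entropy [13,14]. De Cesare, Gubitosi and Kushwaha [14] derive spectra in this last way for a logarithmic correction. Their background equation differs from the apparent-horizon one, and they fix the normalization of the spectra by a prescription.

The work closest to ours is that of Frolov and Kofman [15]. They wrote (2) on a perturbed inflationary horizon, assuming the area law and equal metric potentials, and checked that it follows from the linearized Einstein equations.

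Here we prove a converse, for every entropy. Equations (1) and (2) give only two conditions per observer and per instant, on a sphere of a single radius. We show that they nevertheless imply a complete set of local equations for the scalar perturbations. The proof assumes no action, no locality and no slow roll. We then apply these equations to noncommutative inflation, without the large-distance expansion. We set $\hbar=c=k_B=1$, so that $G=l_p^2$.

## 2 Noncommutative geometry inspired entropy and the horizon laws

We describe an entropy by the function

$$f\equiv4G\,\frac{dS}{dA}, \tag{3}$$

which we take to be smooth and positive. The area law has $f=1$. In the coherent state picture of noncommutativity, point sources are smeared over a length $\sqrt\theta$ [16]. The thermodynamics of the resulting black hole gives, for a sphere of radius $R$ (equation (28) of [3]),

$$f=\frac{\Gamma(3/2)}{\gamma(3/2;s)},\qquad s=\frac{R^2}{4\theta},\qquad \gamma(3/2;s)=s^{3/2}\int_0^1\sqrt v\,e^{-sv}dv . \tag{4}$$

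To give (1) and (2) a precise meaning, consider a spherically symmetric metric $ds^2=g_{ab}dx^adx^b+R^2d\Omega^2$, with $a,b=0,1$. Put $A=4\pi R^2$ and $V=4\pi R^3/3$. Following Hayward [17], define

$$W=-\tfrac12g^{ab}T_{ab},\qquad \psi_a=T_a{}^b\nabla_bR+W\nabla_aR,\qquad \omega=A\psi+W\,dV,\qquad \kappa=\tfrac12\nabla^a\nabla_aR . \tag{5}$$

The apparent horizon is the surface $\nabla^aR\nabla_aR=0$. The energy $E$ is the integral of $\omega$ along a time slice, from the centre to the horizon. The heat $\delta Q$ is $A\psi$ evaluated along the horizon, and $T=\kappa/2\pi$ is taken with its sign. For a homogeneous universe these are the usual quantities [6], and $E=\rho V$.

The Clausius relation has a convenient exact form. Let $\ell=e_0-e_1$ and $n=e_0+e_1$ be the radial null vectors of an orthonormal frame. On a cosmological horizon $\ell(R)=0$, so $\nabla^aR=-\frac12n(R)\,\ell^a$. Let $\xi=\xi^\ell\ell+\xi^nn$ be the tangent $d/dt$ to the horizon. From (5) we have $\psi(n)=0$ and $\psi(\ell)=-\frac12n(R)T_{\ell\ell}$.

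Tangency means $\xi^\ell R_{;\ell\ell}+\xi^nR_{;n\ell}=0$. Since $R_{;n\ell}=-2\kappa$ and the Einstein tensor obeys $G_{\ell\ell}=-2R_{;\ell\ell}/R$, this reads $\kappa\xi^n=-\frac14R\,\xi^\ell G_{\ell\ell}$. Using $T\,dS=\kappa fR\,dR/G$, we find

$$\delta Q-T\,dS=\frac{R^2}{4G}\,n(R)\,\xi^\ell\,\big[fG_{\ell\ell}-8\pi G\,T_{\ell\ell}\big]\,dt . \tag{6}$$

Wherever $n(R)\,\xi^\ell\neq0$, equation (2) therefore says that the bracket vanishes on the horizon.

## 3 Cosmological dynamics

We take a flat, expanding Friedmann-Robertson-Walker universe with conserved matter, $\dot\rho+3H(\rho+p)=0$. We assume throughout that the background is smooth and that $\epsilon=-\dot H/H^2$ takes the values $0$, $1$ and $2$ only at isolated times.

The horizon is at $R=1/H$, where $n(R)\,\xi^\ell=2-\epsilon$ and $G_{\ell\ell}=-2\dot H$. Equation (1) reduces to the continuity equation. Equation (6) gives the known background equations [7]

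$$f\dot H=-4\pi G(\rho+p),\qquad F(H^2)\equiv\int_0^{H^2}f\,dX=\frac{8\pi G}{3}\rho . \tag{7}$$

Here $f$ is regarded as a function of $X=1/R^2$. The lower limit of the integral sets the cosmological constant to zero. Only the first equation is needed in Section 4.

This is not the route of [4], which starts from the force law $\ddot a/a=-\frac{4\pi G}{3}f(\rho+3p)$. The two routes are inequivalent. We use (7) because the force law, with $f$ evaluated at $R=1/H$, admits no Friedmann equation $\rho=\rho(H)$ valid for arbitrary pressure. Indeed, insert $\dot H=-3H(\rho+p)/\rho_{,H}$ into it. The coefficient of $p$ gives $\rho_{,H}=3H/(4\pi Gf)$, and the remainder gives $\rho=3H^2/(8\pi Gf)$. Together these force $f$ to be constant.

For the entropy (4) we have $s=1/(4\theta H^2)$ and

$$\beta\equiv\frac{d\ln f}{d\ln H}=2\left[\int_0^1\sqrt v\,e^{s(1-v)}dv\right]^{-1}. \tag{8}$$

This increases with $H$ from $0$ to $3$. The exponent $m\equiv d\ln\rho/d\ln H$ obeys

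$$\frac1m=\int_0^1v\,\exp\left(-\int_{vH}^H\beta\,\frac{dH'}{H'}\right)dv ,$$

so it increases from $2$ to $5$. At high density,

$$f=6\sqrt\pi\,\theta^{3/2}H^3\,[1+O(s)],\qquad \rho=\frac{9\,\theta^{3/2}H^5}{10\sqrt\pi\,G}\,[1+O(s)] . \tag{9}$$

With $w=p/\rho$ we have $\epsilon=3(1+w)/m$. Any constant $w$ between $-1/3$ and $2/3$ therefore gives an early accelerated phase which ends by itself. Negative pressure is not needed for acceleration: radiation gives $a\propto t^{5/4}$. That phase is far from slow roll, so we turn to the smeared source of [4,5],

$$\rho=\rho_0\,e^{-t^2/4\theta},\qquad \rho+p=\frac{t\rho}{6\theta H},\qquad \epsilon=\frac{t}{2\theta mH}\qquad(t>0). \tag{10}$$

Both $H$ and $m$ decrease with time. Hence $\epsilon$ increases from zero without bound, and inflation ends exactly once.

Since $m<5$, we have $\dot H/H<-t/(10\theta)$. The number of e-folds that occur while $R\geq\sqrt\theta$ is thus at most

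$$\theta^{-1/2}\int_0^\infty e^{-t^2/20\theta}dt=\sqrt{5\pi}<4 .$$

A long inflation must take place at $R\ll\sqrt\theta$, where a large-distance expansion of (4) fails and (9) applies. There, up to relative corrections of order $s$,

$$H=H_0e^{-u^2},\qquad u\equiv\frac{t}{\sqrt{20\theta}},\qquad \epsilon=\frac{2u^2}{Ht},\qquad \eta\equiv\frac{\dot\epsilon}{H\epsilon}=\epsilon+\frac1{Ht}. \tag{11}$$

## 4 Perturbations

In this section the entropy and the matter are arbitrary. In the longitudinal gauge,

$$ds^2=-(1+2\Phi)dt^2+a^2(1-2\Psi)\,d\vec x^{\,2}, \tag{12}$$

and the most general scalar perturbation of the matter is

$$\delta T^0{}_0=-\delta\rho,\qquad \delta T^0{}_i=\partial_iq,\qquad \delta T^i{}_j=\delta p\,\delta_{ij}+\frac{1}{a^2}(\partial_i\partial_j-\delta_{ij}\nabla^2)\Pi . \tag{13}$$

Conservation of the stress tensor reads

$$\dot q+3Hq+\delta p+(\rho+p)\Phi=0, \tag{14}$$

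$$\delta\dot\rho+3H(\delta\rho+\delta p)-3(\rho+p)\dot\Psi+\frac{\nabla^2}{a^2}(q-2H\Pi)=0 . \tag{15}$$

No gravitational field equation is assumed. With $\Theta=\dot\Psi+H\Phi$ and $\alpha=\dot f/(Hf)$, we define

$$\begin{aligned}
\mathcal M&=f\Theta+4\pi Gq,\\
\mathcal E&=f\left(\frac{\nabla^2\Psi}{a^2}-3H\Theta\right)-4\pi G\,\delta\rho,\\
\Sigma&=f\,[\Phi-(1+\alpha)\Psi]+8\pi G\,\Pi .
\end{aligned} \tag{16}$$

Our aim is to show that the horizon laws force these three quantities to vanish.

Conservation alone gives one relation among them. By (7) and (14),

$$\mathcal J\equiv\dot{\mathcal M}+3H\mathcal M=\partial_t(f\Theta)+3Hf\Theta+f\dot H\Phi-4\pi G\,\delta p . \tag{17}$$

In the combination $\dot{\mathcal E}+3H(\mathcal E+\mathcal J)$, the metric terms add up to

$$\frac{f\nabla^2}{a^2}\big\{\Theta-H[\Phi-(1+\alpha)\Psi]\big\}-3f\dot H\dot\Psi .$$

By (7) and (15), the matter terms add up to $4\pi Ga^{-2}\nabla^2(q-2H\Pi)+3f\dot H\dot\Psi$. Hence

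$$\dot{\mathcal E}+3H(\mathcal E+\mathcal J)=\frac{\nabla^2}{a^2}(\mathcal M-H\Sigma). \tag{18}$$

Now consider a comoving observer at any point $\vec x_0$. We average the perturbation over rotations about $\vec x_0$, which replaces each function in (12) and (13) by its spherical mean. We require (1) and (2) to hold to first order in the resulting spherically symmetric spacetime. Any rotationally invariant extension of the two laws to non-spherical geometries gives the same requirement, because a linear invariant functional of the perturbation depends only on this average. Below, $\chi=|\vec x-\vec x_0|$ and a prime denotes $\partial_\chi$.

We begin with the energy balance. The radial pressure is $p_\chi=p+\delta p-2\Pi'/(a^2\chi)$, and (5) gives

$$\omega_\chi=(\rho+\delta\rho)V'+q'\dot V,\qquad \omega_t=-p_\chi\dot V-\frac{q'V'}{a^2}.$$

Since $\omega_t$ vanishes at the centre,

$$dE-\delta Q-W\,dV=dt\int_0^{\chi_H}(\partial_t\omega_\chi-\partial_\chi\omega_t)\,d\chi , \tag{19}$$

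where $\chi_H$ is the coordinate radius of the horizon. Put $V=V_0(1-3\Psi)$ with $V_0=4\pi a^3\chi^3/3$. The integrand vanishes on the background, and at first order it equals

$$\begin{aligned}
&V_0'\left[\delta\dot\rho+3H(\delta\rho+\delta p)-3(\rho+p)\dot\Psi+\frac{\nabla^2q}{a^2}-\frac{6H\Pi'}{a^2\chi}\right]\\
&\quad+3V_0\left[H(\dot q+3Hq+\delta p)+\dot Hq-(\rho+p)\dot\Psi-\frac{2H\Pi'}{a^2\chi}\right]' .
\end{aligned}$$

By (15), the first bracket is $2H\chi(\Pi'/\chi)'/a^2$, so the terms in $\Pi$ cancel. By (14) and (7), what remains is

$$\partial_t\omega_\chi-\partial_\chi\omega_t=3V_0\big[\dot Hq-(\rho+p)\Theta\big]'=\frac{a^3\chi^3\dot H}{G}\,\mathcal M' . \tag{20}$$

Thus (1), although automatic for the background, is a real condition on the perturbations.

For the Clausius relation we extend $X$ away from the horizon by $X=(1-\nabla^aR\nabla_aR)/R^2$. With $R=a\chi(1-\Psi)$ this gives

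$$X=H^2-2H\Theta+\frac{2\Psi'}{a^2\chi}. \tag{21}$$

The orthonormal components of the linearized Einstein tensor of (12) are [18]

$$\delta G_{00}=\frac{2\nabla^2\Psi}{a^2}-6H\Theta,\qquad \delta G_{01}=\frac{2\Theta'}{a},\qquad \delta G_{11}=2(\dot\Theta+3H\Theta+\dot H\Phi)+\frac{2(\Phi-\Psi)'}{a^2\chi}.$$

We also have $G_{\ell\ell}=G_{00}+G_{11}-2G_{01}$ and

$$\delta T_{\ell\ell}=\delta\rho+\delta p-\frac{2\Pi'}{a^2\chi}+\frac{2q'}{a}.$$

The variation of $f$ contributes $-2\dot Hf_{,X}\,\delta X=-\alpha f\,\delta X$ to the bracket in (6). Collecting terms,

$$\tfrac12\big[f(X)G_{\ell\ell}-8\pi G\,T_{\ell\ell}\big]=\mathcal E+\mathcal J+\frac{\Sigma'}{a^2\chi}-\frac{2\mathcal M'}{a}. \tag{22}$$

For $f=1$, $\Phi=\Psi$ and a canonical scalar field, the vanishing of (22) on the horizon is equation (23) of [15].

The left sides of (20) and (22) vanish on the background at every $\chi$. They are therefore gauge invariant, and we may use the unperturbed radius $\chi_H=1/(aH)$. For the same reason, a first-order change of the slices used to define $E$ does not affect the condition (1).

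Because the laws hold for every $\vec x_0$, they hold separately for each Fourier mode. We take the mode amplitudes to be smooth in time. The spherical mean of $e^{i\vec k\cdot\vec x}$ is $e^{i\vec k\cdot\vec x_0}j_0(k\chi)$, where $j_l$ are the spherical Bessel functions. Put $y=k/(aH)$ and use $dj_0/dy=-j_1$ and $d(y^3j_2)/dy=y^3j_1$. The two laws become

$$\dot H\,j_2(y)\,\mathcal M_k=0, \tag{23}$$

$$(\mathcal E_k+\mathcal J_k)\,j_0(y)=\frac ka\,(H\Sigma_k-2\mathcal M_k)\,j_1(y). \tag{24}$$

At the isolated times with $\epsilon=2$, equation (24) holds by continuity.

Since $\dot y=(\epsilon-1)k/a$, the coefficient in (23) is nonzero on a dense set of times. Hence $\mathcal M_k=0$ and $\mathcal J_k=0$ identically. Put $D=a^3\mathcal E_k$. Equations (18) and (24) then reduce to

$$\Sigma_k=\frac{\dot D}{ak^2H},\qquad j_1(y)\,\dot D=\frac ka\,j_0(y)\,D . \tag{25}$$

This seems to leave one free constant for each mode. The differential equation is singular, however, whenever $j_1(y)=0$. We call such a time a *crossing*. We consider wavenumbers for which $\epsilon\neq1$ at every crossing. This omits only countably many $k$, and it makes the crossings isolated.

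At a zero of $j_1$ one has $dj_1/dy=j_0\neq0$. Near a crossing $t_0$, equation (25) therefore reads $(t-t_0)\dot D=\nu(t)D$, with $\nu$ smooth and

$$\nu_0\equiv\nu(t_0)=\frac{1}{\epsilon(t_0)-1}. \tag{26}$$

On the two sides of $t_0$ its solutions are

$$D=c_\pm\,|t-t_0|^{\nu_0}\exp\int_{t_0}^t\frac{\nu(t')-\nu_0}{t'-t_0}\,dt' , \tag{27}$$

where the exponential is smooth and positive. There are two cases.

- If $\nu_0$ is not a positive integer, smoothness forces $c_+=c_-=0$. During accelerated expansion $\nu_0<0$, and boundedness of $D$ is already enough.
- If $\nu_0$ is a positive integer, the smooth solutions are a single constant times $(t-t_0)^{\nu_0}$ times the exponential.

In both cases a smooth solution that vanishes on one side of a crossing vanishes on the other. Between crossings the equation is regular. One crossing of the first kind therefore gives $D=0$, and hence $\mathcal E_k=\Sigma_k=0$, at all earlier and later times.

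If there is no crossing of the first kind, the local solutions join into a nonzero smooth $D$. The choice

$$\Phi=\Psi=q=\delta p=0,\qquad 4\pi G\,\delta\rho=-\frac{D}{a^3},\qquad 8\pi G\,\Pi=\frac{\dot D}{ak^2H}$$

then satisfies (14), (15), (23) and (24) with $\mathcal E_k\neq0$. Finally, $\mathcal M=\mathcal E=\Sigma=0$ always implies both laws, by (20) and (22). We have proved our main result.

> **Theorem.** Let $S(A)$ be smooth with $dS/dA>0$, let the matter be conserved, and let the background be as at the start of Section 3. Consider a wavenumber $k>0$ with $\epsilon\neq1$ at all its crossings. Suppose that at one crossing $1/(\epsilon-1)$ is not a positive integer, as is the case whenever $\ddot a>0$. Then a smooth scalar mode of this wavenumber obeys (1) and (2) for every comoving observer if and only if, at all times,
>
> $$\begin{aligned}
> f\,(\dot\Psi+H\Phi)&=-4\pi G\,q,\\
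> f\,\frac{\nabla^2\Psi}{a^2}&=4\pi G\,(\delta\rho-3Hq),\\
> f\,[\Phi-(1+\alpha)\Psi]&=-8\pi G\,\Pi .
> \end{aligned} \tag{28}$$
>
> If there is no such crossing, (1) and (2) do not imply (28).

Very little inflation is needed to meet the hypothesis. The positive zeros $y_n$ of $j_1$ solve $\tan y=y$. They lie between $(n+\frac14)\pi$ and $(n+\frac12)\pi$, so $y_{n+1}<2y_n$. Suppose that $aH$ doubles during an accelerated phase that starts at $t_i$. Then every mode with $k\geq y_1a(t_i)H(t_i)$, where $y_1\simeq4.49$, has a crossing in that phase. This includes arbitrarily short wavelengths, and (28) then holds in the later radiation and matter eras as well. The countably many omitted wavenumbers do not contribute to a Fourier integral.

The last equation in (28) shows that $\Phi\neq\Psi$ even without anisotropic stress, unless $f$ is constant. The perturbed Einstein equations used in [4] are therefore not compatible with the horizon laws of a corrected entropy.

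## 5 Primordial spectra

We now take matter with $\Pi=0$ and a sound speed $c_s$, such as a scalar field with Lagrangian $P(Y,\phi)$, where $Y=-\frac12(\partial\phi)^2$. With $v=q/(\rho+p)$, this means $\delta p+\dot pv=c_s^2(\delta\rho-3Hq)$.

The comoving curvature perturbation is $\zeta=\Psi-Hv$. The first equation of (28) gives $v=\Theta/\dot H$, and (14) gives $\dot v+\Phi=-(\delta p+\dot pv)/(\rho+p)$. The other two equations of (28) then become

$$\dot\zeta=\frac{Hc_s^2f\,\nabla^2\Psi}{4\pi Ga^2(\rho+p)},\qquad \frac{d}{dt}\left(\frac{af\Psi}{H}\right)=\frac{4\pi Ga(\rho+p)}{H^2}\,\zeta .$$

Eliminating $\Psi$ and passing to conformal time $\tau$, we obtain exactly

$$\frac{d^2(z\zeta_k)}{d\tau^2}+\left(c_s^2k^2-\frac1z\frac{d^2z}{d\tau^2}\right)z\zeta_k=0,\qquad z^2=\frac{a^2(\rho+p)}{c_s^2H^2}=\frac{a^2f\epsilon}{4\pi Gc_s^2}. \tag{29}$$

The matter fixes the normalization. Deep inside the sound horizon $\Psi/\zeta\to0$, so $\zeta\to H\delta\phi/\dot\phi$, and $z\zeta$ is the canonically normalized fluctuation of the field.

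For an equation of the form (29) with constant $c_s$, the vacuum spectrum at leading order in slow roll is $a^2H^2/(4\pi^2c_s^3z^2)$, evaluated at $c_sk=aH$ [19]. Thus

$$\mathcal P_\zeta=\frac{GH^2}{\pi c_sf\epsilon}=\frac{2}{c_s}\left(\frac{dS}{d\ln a}\right)^{-1},\qquad n_s-1=-2\epsilon-\eta-\alpha . \tag{30}$$

The link between the spectrum and the entropy gained per e-fold, known for the area law [20], thus holds for every entropy. The term $\alpha$ is absent from the prescription of [10]. For $S\propto A^\delta$ it equals $2(\delta-1)\epsilon$, which is of first order in slow roll.

Two known cases provide checks. For $f$ linear in $H^2$, equation (29) is the scalar equation of four-dimensional Gauss-Bonnet cosmology [21]. For dust, $\zeta$ is constant and the comoving density contrast $\Delta\propto af\Psi$ obeys $\ddot\Delta+2H\dot\Delta=4\pi G\rho\,(1+\alpha)\Delta/f$. This is the growth law obtained from Birkhoff's theorem in [12].

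Tensor modes have zero spherical average, so the horizon laws do not constrain them at linear order. A further assumption is needed, and we consider two.

The first is that the traceless spatial field equation is linear in the Riemann tensor and even under parity. In orthonormal components it then has the form $b_1G_{\langle ij\rangle}+b_2C_{i0j0}=8\pi G\,T_{\langle ij\rangle}$, where $C$ is the Weyl tensor, $b_1$ and $b_2$ depend on time, and brackets denote the traceless part. Including a tensor mode $h_{ij}$,

$$G_{\langle ij\rangle}=-\frac{\partial_{\langle i}\partial_{j\rangle}(\Phi-\Psi)}{a^2}+\frac12\left(\ddot h_{ij}+3H\dot h_{ij}-\frac{\nabla^2h_{ij}}{a^2}\right),$$

$$C_{i0j0}=\frac{\partial_{\langle i}\partial_{j\rangle}(\Phi+\Psi)}{2a^2}-\frac14\left(\ddot h_{ij}+H\dot h_{ij}+\frac{\nabla^2h_{ij}}{a^2}\right).$$

Agreement with (28) fixes $b_1=f(1+\alpha/2)$ and $b_2=\alpha f$. Free tensor modes then obey

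$$\ddot h_{ij}+(3+\alpha)H\dot h_{ij}-\frac{c_T^2}{a^2}\nabla^2h_{ij}=0, \tag{31}$$

with $c_T^2=1+\alpha$, and they couple to matter with strength $G/f$. For the entropy (4), $\alpha=-\beta\epsilon$. This extension is stable in slow roll, but it has a gradient instability once $\beta\epsilon>1$, shortly before inflation ends.

The second assumption avoids the instability by using a preferred slicing, fixed by a multiplier as in [22]. Let $N$ be the lapse, $\mathcal R$ the curvature scalar of the slices, and $K$ and $\sigma_{ij}$ the trace and traceless parts of their extrinsic curvature. With $f$ evaluated at $X=K^2/9$, take

$$I=\frac{1}{16\pi G}\int dt\,d^3x\sqrt{g^{(3)}}\,\Big\{N\big[f\,(\sigma_{ij}\sigma^{ij}+\mathcal R)+U(K)\big]+\lambda^i\partial_i\mathcal R\Big\}+I_{\rm matter}. \tag{32}$$

Here $U-K\,dU/dK=6F(K^2/9)$, so that $d^2U/dK^2=-4f/3$. On the flat background, with $\lambda^i=0$, the lapse equation is (7).

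At first order the multiplier sets $\delta\mathcal R=0$. The lapse and shift equations are then the constraints of general relativity with their geometric sides multiplied by $f$. By (7) these combinations are gauge invariant, and they read $\mathcal E=\mathcal M=0$. Equation (18) gives $\Sigma=0$. The one remaining independent scalar equation only determines $\partial_i\lambda^i$. Hence (32) realizes (28).

The tensor part of (32) is

$$\frac1{64\pi G}\int dt\,d^3x\,a^3f\left[\dot h_{ij}^2-\frac{(\partial_lh_{ij})^2}{a^2}\right],$$

which gives (31) with $c_T=1$. Vector modes are fixed by the shift constraint and do not propagate. The linear theory is free of ghosts and gradient instabilities whenever $\rho+p>0$ and $c_s^2>0$, including at the exit.

The two extensions give the same spectrum at leading order in slow roll:

$$\mathcal P_T=\frac{16GH^2}{\pi f},\qquad r=16c_s\epsilon,\qquad n_T=-2\epsilon-\alpha . \tag{33}$$

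We now return to the source (10). Reference [4] takes $c_s^2=\dot p/\dot\rho$. This is close to $-1$ in slow roll, so short modes would grow at an unbounded rate. We instead represent the source by a field with $P=Y^b-\mathcal V(\phi)$ and $b\geq1$, for which $c_s^2=1/(2b-1)$. For $t>0$, the relation $2bY^b=t\rho/(6\theta H)$ defines a monotonic $\phi(t)$. The relation $\mathcal V=\rho-(2b-1)Y^b$ then defines the potential. The field equation is equivalent to the continuity equation, so (10) is an exact solution.

In the regime (9) we have $\alpha=-3\epsilon$. By (11), this cancels all the terms proportional to $\epsilon$ in the scalar tilt. Equations (9), (10) and (30) give

$$\mathcal P_\zeta=\frac{5\,l_p^2}{3\pi^{3/2}c_s\sqrt\theta\;t},\qquad n_s=1-\frac1{Ht},\qquad \frac{dn_s}{d\ln k}=\frac{1-2u^2}{(Ht)^2}, \tag{34}$$

where $t$ is the time of sound horizon exit. Together with (33), they give two relations that contain neither $\theta$ nor $\rho_0$:

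$$n_T=\frac{r}{16c_s}>0,\qquad \frac{dn_s}{d\ln k}=(1-n_s)(1-n_s-n_T). \tag{35}$$

The scalar spectrum is red and the tensor spectrum is blue, although the matter obeys the null energy condition.

The number of e-folds left after time $t$ is, up to a correction of order one from the end of inflation,

$$\mathcal N=\frac{Ht}{u}\,e^{u^2}\int_u^\infty e^{-v^2}dv .$$

Two choices of the pivot values illustrate these formulae.

| $u$ | $Ht$ | $\mathcal N$ | $n_s$ | $dn_s/d\ln k$ | $n_T$ | $r$ |
|---|---|---|---|---|---|---|
| $1/3$ | $32$ | $61$ | $0.969$ | $8\times10^{-4}$ | $0.0069$ | $0.11\,c_s$ |
| $3/8$ | $37.5$ | $61$ | $0.973$ | $5\times10^{-4}$ | $0.0075$ | $0.12\,c_s$ |

In both cases $s=5u^2/(Ht)^2\simeq5\times10^{-4}$, so (9) is accurate. More than thirty e-folds precede the exit of the pivot mode, so the theorem covers all observable scales.

Recent data give $n_s=0.9682\pm0.0032$ from the microwave background, $n_s=0.9728\pm0.0029$ when baryon acoustic oscillations are added, and $r<0.034$ [23]. The two rows match the two values of $n_s$. The bound on $r$ excludes a canonical field and requires $c_s\lesssim0.3$. For $c_s=1/5$ one finds $r\simeq0.02$, and the observed amplitude $\mathcal P_\zeta\simeq2.1\times10^{-9}$ [24] fixes $\sqrt\theta\simeq2\times10^4\,l_p$.

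## 6 Conclusion

Noncommutativity has been brought into inflation through a spacetime uncertainty relation, through deformed dispersion relations [25], and through smeared sources [5]. In the entropic approach [4] it also changes gravity itself, and the perturbation equations must change with it. It is known from holography that a first law imposed on balls of all sizes can yield linearized field equations [26]. In cosmology only one radius is available at each instant.

We have shown that this one radius is enough. As the comoving horizon shrinks, it passes through a zero of $j_1(k\chi)$, and any departure of that mode from (28) would diverge there. The laws that give the modified Friedmann equation therefore also give the scalar perturbations, for every entropy. For the exact noncommutative entropy with a Gaussian source they lead to the closed-form spectrum (34).

The theorem and equation (29) are exact within linear theory on a flat background, while the spectra hold at leading order in slow roll. The results for $r$ and $n_T$ rest on either of the two stated extensions, and we have analysed the action (32) only at linear order. The sound speed is an input. Reheating, non-Gaussianity and the branch $t<0$ of the Gaussian source have not been treated.

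## References

[1] E. P. Verlinde, JHEP **04**, 029 (2011), [arXiv:1001.0785].

[2] T. Jacobson, Phys. Rev. Lett. **75**, 1260 (1995).

[3] P. Nicolini, Phys. Rev. D **82**, 044030 (2010), [arXiv:1005.2996].

[4] K. Nozari and S. Akhshabi, [arXiv:1104.4849].

[5] M. Rinaldi, [arXiv:0908.1949].

[6] R. G. Cai and S. P. Kim, JHEP **02**, 050 (2005); M. Akbar and R. G. Cai, Phys. Rev. D **75**, 084003 (2007); R. G. Cai and L. M. Cao, Phys. Rev. D **75**, 064008 (2007).

[7] R. G. Cai, L. M. Cao and Y. P. Hu, JHEP **08**, 090 (2008).

[8] E. N. Saridakis, G. G. Luciano, A. Lymperis and E. C. Telali, [arXiv:2609.28331].

[9] K. Koyama, [arXiv:astro-ph/0601220].

[10] L. Liravi, A. Sheykhi and G. G. Luciano, [arXiv:2612.38907].

[11] S. Nojiri and S. D. Odintsov, [arXiv:2607.06582].

[12] A. Lue, R. Scoccimarro and G. D. Starkman, Phys. Rev. D **69**, 044005 (2004), [arXiv:astro-ph/0307034].

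[13] M. Asghari and A. Sheykhi, Mon. Not. Roy. Astron. Soc. **508**, 2855 (2021).

[14] M. de Cesare, G. Gubitosi and V. Kushwaha, [arXiv:2608.23680].

[15] A. V. Frolov and L. Kofman, JCAP **05**, 009 (2003), [arXiv:hep-th/0212327].

[16] A. Smailagic and E. Spallucci, J. Phys. A **36**, L467 (2003); P. Nicolini, A. Smailagic and E. Spallucci, Phys. Lett. B **632**, 547 (2006).

[17] S. A. Hayward, Class. Quant. Grav. **15**, 3147 (1998).

[18] V. F. Mukhanov, H. A. Feldman and R. H. Brandenberger, Phys. Rept. **215**, 203 (1992).

[19] J. Garriga and V. F. Mukhanov, Phys. Lett. B **458**, 219 (1999).

[20] N. Arkani-Hamed, S. Dubovsky, A. Nicolis, E. Trincherini and G. Villadoro, JHEP **05**, 055 (2007).

[21] D. Glavan and C. Lin, Phys. Rev. Lett. **124**, 081301 (2020); K. Aoki, M. A. Gorji, S. Mizuno and S. Mukohyama, [arXiv:2010.03973].

[22] K. Aoki, M. A. Gorji and S. Mukohyama, Phys. Lett. B **810**, 135843 (2020); Z. B. Yao, M. Oliosi, X. Gao and S. Mukohyama, Phys. Rev. D **103**, 024032 (2021).

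[23] L. Balkenhol *et al.*, [arXiv:2512.10613].

[24] Planck Collaboration, Astron. Astrophys. **641**, A10 (2020).

[25] R. Brandenberger and P. M. Ho, Phys. Rev. D **66**, 023517 (2002); S. Alexander, R. Brandenberger and J. Magueijo, Phys. Rev. D **67**, 081301 (2003).

[26] N. Lashkari, M. B. McDermott and M. Van Raamsdonk, JHEP **04**, 195 (2014).
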